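\documentclass[pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,braket}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\tesc}{t_{\mathrm{esc}}}

\begin{document}

\title{Escape Times from Strict and Degenerate Saddles under Measurement Noise in Variational Quantum Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite sampling turns gradient descent in the Variational Quantum Eigensolver (VQE) into stochastic gradient descent (SGD). Simulations have suggested that the time needed to leave a saddle is a power of $v=\sqrt{\eta/N_s}$, where $\eta$ is the learning rate and $N_s$ is the number of shots. In this work, we derive the small-$v$ law of the escape time for the discrete algorithm itself, with no added noise and no Gaussian approximation. We first prove that the shot noise is bounded from below by both the Hessian and the energy variance. We then show that the escape time (1) is logarithmic in $1/v$ at every strict saddle, with an explicit random correction, and (2) scales as $v^{-(2-4/k)}$ at a degenerate saddle of order $k$, provided that the noise reaches the flat directions, which is automatic unless the state is an exact eigenstate. For all such cubic and quartic saddles, and for nonsingular saddles of any order, the rescaled time converges to the explosion time of a stochastic differential equation (SDE). The number of flat directions is arbitrary, and any stable learning rate is allowed. Explicit circuits realize every exponent.
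\end{abstract}

\maketitle

\section{Introduction}

Variational Quantum Algorithms (VQAs) divide a computation between a parameterized quantum circuit and a classical optimizer~\cite{cerezo}. The standard example is the Variational Quantum Eigensolver (VQE)~\cite{peruzzo}, which searches for a ground state by minimizing the energy $L(\bt)$ of a trial state. On a device, each gradient is estimated from a finite number $N_s$ of shots, so the optimizer performs stochastic gradient descent (SGD)~\cite{sweke}. The loss is non-convex, and a long time can be spent on plateaus near its saddles.

Kaminishi, Mori, Sugawara, and Yamamoto~\cite{kmsy} studied these plateaus numerically for four-qubit spin chains. Their escape times collapse onto a function of $v=\sqrt{\eta/N_s}$, where $\eta$ is the learning rate. They fitted $v^{-1}$ and $v^{-1/2}$ at saddles and $v^{-3/2}$ at a marginally stable excited state. They accounted for the collapse by a stochastic differential equation (SDE), whose derivation they described as heuristic. The exponents were not derived.

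Existing escape guarantees need an input about the noise. Liu \emph{et al.}~\cite{liu} applied the theory of Ref.~\cite{jin} to VQAs with Gaussian perturbations, and noted that they could not control the variance of the real shot noise. The recent polynomial bounds for strict and degenerate saddles in Ref.~\cite{ramaswamy} also rely on injected noise. Guarantees without injection assume that the noise has a component along the negative curvature~\cite{daneshmand,vlaski}. A lower bound on the shot variance is known when the circuit is depolarized~\cite{ngo}, but it disappears for an ideal circuit.

Sharp escape times are known mainly for diffusions. At a hyperbolic point, Kifer~\cite{kifer} proved a logarithmic law and Bakhtin~\cite{bakhtin} found its random correction; Ref.~\cite{hu} applies the former to the diffusion approximation of SGD. At a degenerate point in one dimension, power laws were obtained by Colet \emph{et al.}~\cite{colet}, and rigorous limit laws by Giacomin and Merle~\cite{giacomin}. For one-dimensional SGD with independent, identically distributed noise, Dudukalov \emph{et al.}~\cite{dudukalov} proved the corresponding lower bound on the time, up to slowly varying factors. Zhang, Mao, and Mukherjee~\cite{zhang} derived a nonlinear SDE for the stationary state of SGD at flat convex minima as $\eta\to0$. The logarithm and the one-dimensional exponent $2-4/k$ are therefore not new in themselves.

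In this paper, we go beyond these results in two ways. First, we prove that quantum mechanics supplies the noise that earlier work had to add or assume. Second, we obtain limit laws for the discrete algorithm with state-dependent, non-Gaussian noise and a learning rate that need not be small. Our main result, Theorem~\ref{thm:deg}, treats degenerate saddles with any number of flat directions coupled to stiff ones. To our knowledge, this case had not been solved even for the SDE.

The paper proceeds as follows. Section~\ref{sec:noise} bounds the measurement noise from below. Section~\ref{sec:escape} states the escape laws, gives examples, and compares them with Ref.~\cite{kmsy}. Section~\ref{sec:sde} derives the SDE and the power law. Section~\ref{sec:concl} concludes, and two appendices contain the remaining proofs.

\section{Lower bounds on measurement noise}
\label{sec:noise}

\subsection{Setup of finite-shot SGD in VQE}

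We consider the ansatz
\begin{equation}
\ket{\psi(\bt)}=U_pe^{-i\theta_pG_p/2}\cdots U_1e^{-i\theta_1G_1/2}\ket{\psi_0},
\end{equation}
where the $U_j$ are fixed unitaries and the $G_j$ are Hermitian with $G_j^2=1$. The loss is $L(\bt)=\braket{\psi(\bt)|H|\psi(\bt)}$ with $H=\sum_{l=1}^Mh_l$. We write $K(\bt)$ for its Hessian and $V(\bt)$ for the variance of $H$ in $\ket{\psi(\bt)}$.

With $\bt^{i\pm}=\bt\pm(\pi/2)\bm e_i$, the parameter-shift rule~\cite{mitarai} reads
\begin{equation}\label{eq:PS}
\partial_iL(\bt)=\tfrac12\left[L(\bt^{i+})-L(\bt^{i-})\right].
\end{equation}
As in Ref.~\cite{kmsy}, every $h_l$ is measured $N_s$ times at every shifted point, and all shots are independent. The update is
\begin{equation}\label{eq:SGD}
\bt_{n+1}=\bt_n-\eta\nabla L(\bt_n)+\eta\bxi_n .
\end{equation}
Given the past, $\bxi_n$ is the average of $N_s$ independent, bounded, centered vectors. Each has covariance $\Sigma(\bt_n)=\mathrm{diag}(\sigma_i^2)$, where
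\begin{equation}
\sigma_i^2(\bt)=\frac14\sum_{l=1}^M\left[\mathrm{Var}_{\bt^{i+}}(h_l)+\mathrm{Var}_{\bt^{i-}}(h_l)\right].
\end{equation}

We use two standard facts about martingales, both applied shot by shot. The first is the Azuma--Hoeffding inequality. Let $B_j$ be matrices determined before step $j$, with deterministic bounds $\|B_j\|\le b_j$ and $\eta\sum_jb_j^2\le C$. One shot changes $\eta\bxi_j$ by $O(\eta/N_s)=O(v^2)$, and $N_sv^4=\eta v^2$. Hence
\begin{equation}\label{eq:azuma}
\Pr\Big[\Big|\sum_jB_j\eta\bxi_j\Big|>\rho v\Big]\le2p\,e^{-c\rho^2}.
\end{equation}
We set $\omega=v\ln(1/v)$. By a union bound, any $O(v^{-4})$ such sums are all smaller than $\omega$ with probability tending to one. Because $\eta\ge v^2$, the steps $n\le v^{-4}$ cover all times $t=\eta n\le v^{-2}$.

The second fact is the martingale central limit theorem~\cite{hall,ethier}. If the increments tend to zero uniformly and their accumulated conditional covariance converges in probability to a constant matrix, the sum is asymptotically Gaussian with that covariance. If the accumulated covariance converges to $\tau\Sigma_0$ at each time $\tau$, the process converges to a Brownian motion with covariance $\Sigma_0$.

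\subsection{Noise structure and the uncertainty relation}

The variances $\sigma_i^2$ can vanish, so it is not obvious that the noise helps at a given saddle. The following bounds settle this question.

\begin{theorem}\label{thm:noise}
For every $\bt$ and all $i,j$,
\begin{align}
2M\sigma_i^2&\ge K_{ij}^2,\label{eq:hess}\\
4M\sigma_i^2&\ge V-2(\partial_iL)^2.\label{eq:var}
\end{align}
In particular, $\Sigma\ge V/(4M)$ at every critical point, and every unit vector $\bm u$ satisfies
\begin{equation}\label{eq:cnc}
\bm u^\top\Sigma\bm u\ge\frac{(\bm u^\top K\bm u)^2}{2Mp^2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $V_\pm=V(\bt^{i\pm})$. The standard deviation of a sum of observables is at most the sum of their standard deviations. The Cauchy--Schwarz inequality then gives $V_++V_-\le4M\sigma_i^2$.

Since $\partial_jL=2\,\mathrm{Re}\braket{\partial_j\psi|(H-L)|\psi}$ and $\|\partial_j\psi\|=1/2$, we have $|\partial_jL|\le\sqrt V$ everywhere. This is the Mandelstam--Tamm form of the uncertainty relation~\cite{mt}. Differentiating Eq.~\eqref{eq:PS} with respect to $\theta_j$ gives
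\[
K_{ij}^2\le\tfrac14\big(\sqrt{V_+}+\sqrt{V_-}\big)^2\le\tfrac12(V_++V_-),
\]
which proves Eq.~\eqref{eq:hess}.

Next, $e^{\mp i\pi G_i/4}=(1\mp iG_i)/\sqrt2$ implies $\psi(\bt)=(\psi_++\psi_-)/\sqrt2$, where $\psi_\pm=\psi(\bt^{i\pm})$. Let $\bar L$ be the average of $L(\bt^{i+})$ and $L(\bt^{i-})$. Then
\begin{align*}
V&\le\|(H-\bar L)\psi\|^2\le\sum_\pm\|(H-\bar L)\psi_\pm\|^2\\
&=V_++V_-+2(\partial_iL)^2,
\end{align*}
which proves Eq.~\eqref{eq:var}. Finally, Eq.~\eqref{eq:hess} gives
\[
|\bm u^\top K\bm u|\le\sqrt{2M}\sum_j|u_j|\sum_i|u_i|\sigma_i\le p\sqrt{2M\,\bm u^\top\Sigma\bm u}.\qedhere
\]
\end{proof}

Equation~\eqref{eq:cnc} shows that the noise condition assumed in Refs.~\cite{daneshmand,vlaski} holds wherever the curvature is negative. Its constant is optimal. For $p$ successive $R_y$ gates on $\ket0$ with $H=\hat Z$, one has $K_{ij}=-1$ and $\sigma_i^2=1/2$ at $\bt=0$, and the uniform vector $\bm u$ gives equality. Equation~\eqref{eq:var} covers the flat directions: the noise has full rank at every critical point that is not an eigenstate of $H$.

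\section{Effect of measurement noise on the escape time}
\label{sec:escape}

Let $\bt^*$ be a critical point and let $\bt_0=\bt^*+v\bm y$, where $\bm y$ is fixed and may be zero. Following Ref.~\cite{kmsy}, we define escape by a drop in energy:
\begin{equation}
\tesc=\eta\min\{n:L(\bt_n)\le L(\bt^*)-\Delta\}.
\end{equation}
From now on, $K$ and $\Sigma$ without arguments are evaluated at $\bt^*$. The limit $v\to0$ is taken along any sequence with $N_s\ge1$ and $\eta\le\eta_0$, where $\eta_0$ satisfies the stability condition $\eta_0\lambda_{\max}(K)<2$. This includes single-shot updates with $\eta\to0$, and also fixed $\eta$ with $N_s\to\infty$. The positive constants $c$ and $C$ may change from line to line, but never depend on $\eta$ or $N_s$.

\subsection{Escaping from strict saddles}

Suppose that the smallest eigenvalue of $K$ is $-\lambda<0$, and let $\Pi$ project onto its eigenspace. Repeated eigenvalues and zero modes are allowed. Define $\lambda_\eta=\eta^{-1}\ln(1+\eta\lambda)$.

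\begin{theorem}\label{thm:strict}
Let $v\to0$ and $\eta\to\eta_*\in[0,\eta_0]$. There are constants $\Delta_0,C>0$ and random vectors $\bz_v$ such that, for each $0<\Delta\le\Delta_0$,
\begin{equation}\label{eq:log}
\left|\lambda_\eta\tesc-\ln\frac{\sqrt{2\Delta/\lambda}}{v|\bz_v|}\right|\le C\sqrt\Delta+\eta\lambda
\end{equation}
with probability tending to one. The vector $\bz_v$ converges in distribution to a Gaussian with mean $\Pi\bm y$ and covariance
\begin{equation}\label{eq:cov}
\frac{\Pi\Sigma\Pi}{\lambda(2+\eta_*\lambda)}\ge\frac{\lambda\,\Pi}{2Mp^2(2+\eta_*\lambda)}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:strict}. Thus $\tesc=\lambda_\eta^{-1}\ln(1/v)+O(1)$ in probability at every strict saddle, with no hypothesis on the noise. A power law cannot be the asymptotic behavior there, even if the run starts exactly at the saddle.

The theorem also measures the accuracy of the $\eta/N_s$ collapse. At fixed $v$, the leading term depends on $\eta$ through the factor $\eta\lambda/\ln(1+\eta\lambda)$. For the values $\lambda=0.118$ and $\eta=0.2$ in Ref.~\cite{kmsy}, this factor is about $1.012$. The collapse is therefore accurate even though $\eta\lambda_{\max}\approx1.75$ is not small.

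\subsection{Escaping from degenerate saddles}

Now suppose that $K\ge0$ has a nontrivial kernel $E_0$. Write $\bt-\bt^*=a+b$ with $a\in E_0$ and $b\perp E_0$. By the implicit function theorem, $L$ has a local minimum in $b$ at an analytic function $b=\beta(a)=O(|a|^2)$. We expand the reduced loss as
\begin{equation}
\begin{split}
f(a)&=L(\bt^*+a+\beta(a))-L(\bt^*)\\
&=P(a)+O(|a|^{k+1}),
\end{split}
\end{equation}
where $P\neq0$ is a homogeneous polynomial of degree $k\ge3$. If $P$ takes negative values, we call $\bt^*$ a degenerate saddle of order $k$. We call $P$ nonsingular if $\nabla P(x)\ne0$ for all $x\neq0$. This is automatic when $\dim E_0=1$.

Let $\Sigma_0$ be the compression of $\Sigma$ to $E_0$, and consider the SDE
\begin{equation}\label{eq:SDE}
dX=-\nabla P(X)\,d\tau+\Sigma_0^{1/2}dW,\qquad X_0=0,
\end{equation}
on $E_0$. Let $T\in(0,\infty]$ be the time at which $X$ reaches infinity. We put
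\begin{equation}
\phi(x)=P(x)/|x|^k,\qquad\alpha=2-4/k .
\end{equation}
Define $T_*=T$ if $T<\infty$ and $\phi(X_\tau)$ has a negative limit as $\tau\uparrow T$, and $T_*=\infty$ otherwise. Thus $T_*$ counts only explosions along a descending direction.

\begin{theorem}\label{thm:deg}
Assume that $\Sigma_0$ is invertible, which by Theorem~\ref{thm:noise} holds whenever $\ket{\psi(\bt^*)}$ is not an eigenstate of $H$. There is $\Delta_0>0$ such that the following holds for each $0<\Delta\le\Delta_0$.

(a) For every $\tau>0$,
\begin{align}
\limsup_{v\to0}\Pr[v^\alpha\tesc\le\tau]&\le\Pr[T\le\tau],\label{eq:upper}\\
\liminf_{v\to0}\Pr[v^\alpha\tesc\le\tau]&\ge\Pr[T_*<\tau].\label{eq:lower}
\end{align}

(b) If $k\le4$ or $P$ is nonsingular, then $T_*=T$ almost surely. Hence, in distribution on $(0,\infty]$,
\begin{equation}\label{eq:power}
v^{2-4/k}\,\tesc\longrightarrow T .
\end{equation}

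(c) If $P$ takes negative values, then $\Pr[T_*<\tau]>0$ for every $\tau>0$. If $P$ is also nonsingular, then $T<\infty$ almost surely.

(d) These conclusions are unchanged if each $h_l$ is replaced by $h_l+\delta h_l'$, where the $h'_l$ are fixed, $\bt^*$ remains critical, and $\delta=o(v^\alpha)$.
\end{theorem}

The proof is in Sec.~\ref{sec:sde} and Appendix~\ref{app:explode}. Parts (a) and (c) fix the exponent for every order: escape much earlier than $v^{-\alpha}$ has vanishing probability, while escape on that scale has positive probability. The law of $T$ contains neither $\eta$ nor $N_s$. The collapse in Eq.~\eqref{eq:power} is therefore exact at leading order over the whole stable range of learning rates.

If $f$ vanishes identically, the proof of Eq.~\eqref{eq:upper} applies with $P=0$ and any $k$. In such a flat valley, $v^{\alpha}\tesc\to\infty$ in probability for every $\alpha<2$.

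The hypothesis on $\Sigma_0$ cannot simply be dropped. Take $H=-\ket{11}\!\bra{11}$, $M=1$, and one $R_y$ gate on each qubit of $\ket{00}$. The point $\bt=0$ is a degenerate maximum. Every shot there returns zero, so SGD started at this point never moves.

\subsection{Examples and measurement cost}

For one flat direction, write $P(x)=-\kappa x^k$ with $\kappa>0$ and $\Sigma_0=\sigma^2$. Then $T$ is the variable studied in Ref.~\cite{giacomin}, and the usual first-passage formula gives
\[
\mathbb E T=\frac{2}{\sigma^2}\int_0^\infty\!dx\int_{x_-}^x\!dx'\,e^{2[P(x)-P(x')]/\sigma^2},
\]
with $x_-=0$ for even $k$ and $x_-=-\infty$ for odd $k$. For even $k$, rescaling $x'$ by $x$ yields
\begin{equation}\label{eq:mean}
\mathbb ET=\frac{2}{\sigma^2}\Big(\frac{\sigma^2}{2\kappa}\Big)^{2/k}\frac{\pi\,\Gamma(1/k)}{k^2\sin(2\pi/k)\,\Gamma(1-1/k)}.
\end{equation}

In the examples below, each qubit starts in $\ket0$ and receives one $R_y$ gate, and $\bt^*=0$. First take two qubits with
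\begin{equation}\label{eq:example}
h_1=\hat Z_1+\hat Z_2-2\hat Z_1\hat Z_2,\qquad h_2=-(1+\delta)\hat X_1\hat X_2 .
\end{equation}
The Hessian has eigenvalues $-\delta$ and $2+\delta$. At $\delta=0$ we have $\Sigma=1$, and exchange symmetry gives $\beta=0$ and $f(a)=-[1-\cos(a/\sqrt2)]^2$. Hence $k=4$ and $\kappa=1/16$, so that
\begin{equation}\label{eq:quartic}
v\,\tesc\to T,\qquad \mathbb ET=\Gamma(1/4)^2/4\approx3.29 .
\end{equation}
For $\delta>0$ the saddle is strict, with $\lambda=\delta$. By Theorem~\ref{thm:deg}(d), the law $v^{-1}$ persists in the window $\lambda\ll v\ll1$. By Theorem~\ref{thm:strict}, it gives way to a logarithm as $v\to0$ at fixed $\lambda$.

Every order $k\ge3$ occurs. On $k$ qubits, take
\begin{equation}
H=-\sum_{i=1}^{k-1}(\hat X_i\hat X_{i+1}+\hat Z_i\hat Z_{i+1})-\hat X_1\cdots\hat X_k .
\end{equation}
Then $L=-\sum_i\cos(\theta_i-\theta_{i+1})-\prod_i\sin\theta_i$, and $E_0$ is the diagonal line. On that line the transverse gradient is $O(a^{k-1})$. Therefore $\beta=O(a^{k-1})$ and $P(a)=-(a/\sqrt k)^k$. The state $\ket{0\cdots0}$ is not an eigenstate, so Eq.~\eqref{eq:power} holds with $T<\infty$.

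The exponents $1$ and $3/2$ of Ref.~\cite{kmsy} are those of $k=4$ and $k=8$. The exponent $1/2$ corresponds to no integer $k$. The saddles reported there have small negative eigenvalues, and Eq.~\eqref{eq:example} shows how such a saddle can display a power law over a finite range. We have not determined $P$ for those numerical points, so we do not claim that this mechanism produced the fits.

An escape uses $2pM\tesc/v^2$ shots in total. This cost scales as $v^{-2}\ln(1/v)$ at a strict saddle and as $v^{-4+4/k}$ at a saddle of order $k$.

\section{Validity of the continuous-time limit at finite learning rate}
\label{sec:sde}

We now prove Theorem~\ref{thm:deg}(a), allowing the perturbation of part (d) throughout. We set $\bt^*=0$, $L(0)=0$, and $\ell=v^{2/k}$, so that $v^2=\ell^k$ and $v^\alpha=\ell^{k-2}$. The functions $L$, $\beta$, $f$, and $P$ below belong to the unperturbed Hamiltonian.

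\subsection{Separation of slow and fast variables}

The stiff coordinates fluctuate with amplitude $v$, while the force along $E_0$ is only of order $\ell^{k-1}\ll v$. We therefore need a slow coordinate that has no linear coupling to these fluctuations. The idea of projecting out the fast motion is familiar from Ref.~\cite{katzenberger}.

Let $D=\beta'(a)=O(|a|)$, and define
\begin{equation}\label{eq:coords}
z=b-\beta(a),\qquad x=a+D^\top(1+DD^\top)^{-1}z .
\end{equation}
The map $\Phi:\bt\mapsto(x,z)$ is analytic near the origin, with $\Phi'(0)=1$. Also $|x-a|\le C|a||z|$.

Write $L=f(a)+Q(a,z)$. Both $Q$ and $\nabla_zQ$ vanish at $z=0$. If $A>0$ is the restriction of $K$ to $E_0^\perp$, we obtain
\begin{align*}
q&:=\nabla_zQ=Az+O(|\bt||z|),\\
F&:=\nabla f+\nabla_aQ=\nabla P(a)+O(|a|^k+|z|^2).
\end{align*}
Along the vector field $-\nabla L$, the chain rule gives
\[
\dot a=-F+D^\top q,\qquad\dot z=-(1+DD^\top)q+DF .
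\]
The terms $D^\top q$ cancel in $\dot x$, leaving $\dot x=-F+O(|a|^2|F|+|\dot a||z|)$. Using $|x|^{k-1}|z|\le|x|^{2k-2}+|z|^2$, we find
\begin{align*}
\dot x&=-\nabla P(x)+O(|x|^k+|z|^2),\\
\dot z&=-Az+O(|\bt||z|+|x|^k).
\end{align*}

Fix a small $r>0$, and let $n_r$ be the first step with $|x_n|>r$ or $|z_n|>r$. Define $(\mu_n,\nu_n)=\eta\Phi'(\bt_n)\bxi_n$ for $n<n_r$, and set both to zero afterward. These are martingale differences with conditional second moments $O(\eta v^2)$. Stability gives $\|1-\eta A\|\le1-c\eta$. By Eq.~\eqref{eq:azuma}, the event $\mathcal G$ on which
\[
\sqrt\eta\,|\bxi_n|\le\omega,\qquad w_n:=\sum_{j<n}(1-\eta A)^{n-1-j}\nu_j,\quad|w_n|\le\omega
\]
for all $n\le v^{-4}$ has probability tending to one. All pathwise estimates below are made on $\mathcal G$.

We expand $\Phi$ over one step of Eq.~\eqref{eq:SGD}. The second-order remainder is $O(\eta^2|\nabla L|^2+\eta\omega^2)$, and $|\nabla L|^2\le C(|x|^{2k-2}+|z|^2)$. It thus adds only $O(\eta\omega^2)$ to the errors already present, even when $\eta$ is not small. The perturbation adds $O(\delta|\bt|)$ to the gradient. For $n<n_r$, we get
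\begin{align}
x_{n+1}&=x_n-\eta\nabla P(x_n)+\mu_n+\eta e_n,\label{eq:x}\\
z_{n+1}&=(1-\eta A)z_n+\nu_n+\eta e_n',\label{eq:z}
\end{align}
where
\begin{align*}
|e_n|&\le C(|x_n|^k+|z_n|^2+\omega^2+|\delta||\bt_n|),\\
|e'_n|&\le C(|x_n|^k+r|z_n|+\omega^2+|\delta||\bt_n|).
\end{align*}

Let $m_n=\max(\ell,|x_0|,\dots,|x_n|)$. Subtract $w_{n+1}$ from Eq.~\eqref{eq:z} and use $|\delta|\le\ell^{k-2}$. For small $r$ and $v$,
\[
|z_{n+1}-w_{n+1}|\le(1-\tfrac c2\eta)|z_n-w_n|+C\eta(\omega+m_n^{k-1}).
\]
Since $z_0=O(v)$, iteration gives $|z_{n+1}|\le C(\omega+m_n^{k-1})$. In particular, the neighborhood can be left only through $|x|>r$. Since $\omega^2=o(\ell^{k-1})$ and $\delta=o(\ell^{k-2})$, we conclude that for $n<n_r$
\begin{align}
|e_n|&\le[Cm_n+o(1)]\,m_n^{k-1},\label{eq:err}\\
L(\bt_n)&=P(x_n)+O(m_n^{k+1})+o(1).\label{eq:energy}
\end{align}
Here $o(1)$ is uniform in $n$ as $v\to0$. The perturbed loss differs from $L$ by $O(\delta)$, so it also obeys Eq.~\eqref{eq:energy}.

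\subsection{Stochastic differential equation for the slow variables}

Define $X^v_\tau=x_n/\ell$ with $n=\lfloor\tau v^{-\alpha}/\eta\rfloor$. One step lasts $\eta v^\alpha\to0$ in the variable $\tau$. For $R\ge1$, let $\tau^v_R$ and $\tau_R$ be the first times at which $|X^v|\ge R$ and $|X|\ge R$, respectively.

Summing Eq.~\eqref{eq:x} and using Eq.~\eqref{eq:err}, we have, uniformly for bounded $\tau\le\tau_R^v$,
\begin{equation}
X^v_\tau=-\int_0^\tau\nabla P(X^v_{\tau'})\,d\tau'+\mathcal M^v_\tau+o(1),
\end{equation}
where $\mathcal M^v_\tau=\sum_{j<n}\mu_j/\ell$. One shot changes $\mathcal M^v$ by $O(v^2/\ell)\to0$. Before $\tau^v_R$ we have $\bt_n=O(R\ell)$, so one step contributes the conditional covariance
\[
\eta v^2\ell^{-2}[\Sigma_0+o(1)]=\eta v^\alpha[\Sigma_0+o(1)].
\]
Continue $\mathcal M^v$ after $\tau_R^v$ by an independent Brownian motion with covariance $\Sigma_0$. The central limit theorem then gives $\mathcal M^v\to\Sigma_0^{1/2}W$ in distribution.

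The drift is Lipschitz on balls. By Gr\"onwall's inequality, $X^v$ converges to the solution of Eq.~\eqref{eq:SDE} up to the exit from any ball. A nondegenerate diffusion leaves a closed ball immediately after touching its boundary. The exit time and exit point are therefore almost surely continuous functions of the path, and they converge jointly on bounded time intervals.

By Eq.~\eqref{eq:energy}, the loss is $o(1)$ before $\tau_R^v$, so no escape occurs before that time. Hence
\[
\limsup_{v\to0}\Pr[v^\alpha\tesc\le\tau]\le\Pr[\tau_R\le\tau].
\]
Letting $R\to\infty$ proves Eq.~\eqref{eq:upper}.

\subsection{Descent after the diffusive stage}
\label{sec:descent}

The SDE describes distances of order $\ell$, whereas escape requires a distance of order one. We bridge these scales by doubling the radius repeatedly. We may assume that $P$ takes negative values, since otherwise $T_*=\infty$.

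A polynomial has finitely many critical values on the unit sphere, by the semialgebraic Sard theorem~\cite{bcr}. Fix $\epsilon>0$ so that $P$ has none in $[-2\epsilon,0)$. Appendix~\ref{app:direction} shows that the limit of $\phi(X)$ at an explosion is a critical value. On $\{T_*<\infty\}$ this limit is thus below $-2\epsilon$.

\begin{lemma}\label{lem:double}
There are $u_0,\gamma>0$ with the following property. Let $Y(u)$ be a right-continuous path with $|Y(0)|=1$ and $\phi(Y(0))\le-\epsilon$. Let $u_2$ be the first time at which $|Y|\ge2$. Suppose that
\begin{equation}\label{eq:defect}
\Big|Y(u)-Y(0)+\int_0^u\nabla P(Y(u'))\,du'\Big|\le\gamma
\end{equation}
for all $u\le\min(u_0,u_2)$. Then $u_2\le u_0$, $|Y(u_2)|\le3$, and $\phi(Y(u_2))\le-\epsilon$.
\end{lemma}

\begin{proof}
Let $\bar Y$ be the exact gradient flow from $Y(0)$. Homogeneity gives $x\cdot\nabla\phi=0$, and hence
\[
\frac{d\phi}{du}=-|\bar Y|^k|\nabla\phi|^2,\qquad\frac{d|\bar Y|}{du}=-k\phi|\bar Y|^{k-1}\ge k\epsilon .
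\]
So $|\bar Y|$ reaches $5/2$ before $u_0=2/(k\epsilon)$. Since $-\epsilon$ is not a critical value, $\phi(\bar Y)<-\epsilon$ for $u>0$. The initial points form a compact set. There is therefore $\gamma'>0$ such that $\phi(\bar Y)\le-\epsilon-\gamma'$ whenever $3/2\le|\bar Y|\le5/2$. Gr\"onwall's inequality gives $|Y-\bar Y|\le C\gamma$ until $u=u_2$ or $|\bar Y|=5/2$. A sufficiently small $\gamma$ yields all three claims.
\end{proof}

Let $n_0$ be the step corresponding to $\tau_R^v$, and suppose that $\phi(x_{n_0})\le-\epsilon$. Put $s_j=|x_{n_j}|$, and let $n_{j+1}$ be the first later step with $|x_n|\ge2s_j$. Then $s_j\ge2^jR\ell$, and $m_n\le2s_j$ during stage $j$. We stop at the first $J$ with $s_J\ge r_1$, where $r_1\le r/3$ is a small constant.

Apply Lemma~\ref{lem:double} to $Y(u)=x_n/s_j$ with $n=n_j+\lfloor us_j^{2-k}/\eta\rfloor$. The left-hand side of Eq.~\eqref{eq:defect} has three contributions.

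The errors $e_n$ contribute at most $Cr_1+o(1)$, by Eq.~\eqref{eq:err}. Replacing the sum by an integral contributes $O(\eta s_j^{k-2})=O(r_1)$. For small $r_1$ and $v$, these two total at most $\gamma/2$. The third contribution is a martingale with conditional second moment at most
\[
Cu_0s_j^{2-k}\,v^2/s_j^2=Cu_0(\ell/s_j)^k\le CR^{-k}2^{-jk}.
\]
By Doob's inequality, it exceeds $\gamma/2$ with probability at most $CR^{-k}2^{-jk}$.

Summing over $j$, all stages succeed except with probability $CR^{-k}+o(1)$. Their total duration is at most
\[
u_0\sum_js_j^{2-k}\le2u_0R^{2-k}v^{-\alpha}.
\]
At the end, $r_1\le s_J\le3r_1$ and $\phi\le-\epsilon$. After decreasing $r_1$ if necessary, Eq.~\eqref{eq:energy} shows that the loss is below $-\Delta_0$, where $\Delta_0=\epsilon r_1^k/2$. Combining this with the convergence of the exit time and exit point gives
\begin{multline*}
\liminf_{v\to0}\Pr[v^\alpha\tesc\le\tau]\\
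\ge\Pr[\tau_R<\tau-2u_0R^{2-k},\ \phi(X_{\tau_R})<-\epsilon]-CR^{-k}.
\end{multline*}
On $\{T_*<\tau\}$, the event on the right holds for all large $R$. Fatou's lemma now proves Eq.~\eqref{eq:lower}. Parts (b) and (c) concern only the SDE and are proved in Appendix~\ref{app:explode}.

\section{Conclusion}
\label{sec:concl}

We have shown that parameter-shift measurements excite every direction of negative curvature, and every direction at a critical point that is not an eigenstate. The escape time is logarithmic at strict saddles. Power laws belong to degenerate or nearly degenerate saddles, and their exponent $2-4/k$ is set by the first nonvanishing order of the reduced loss. The SDE for the slow variables is valid at any stable learning rate, because the stiff fluctuations do not reach these variables at leading order. This is consistent with the observation in Ref.~\cite{kmsy} that the steady-state fluctuations of SGD and the SDE can differ while their escape times agree.

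The escape laws are asymptotic for a fixed circuit and a small fixed energy threshold. They concern the distribution of $\tesc$ and not its mean, which could be dominated by rare trapping far from the saddle. For singular $P$ with $k\ge5$, we obtain the exponent but have not shown that the two bounds in Theorem~\ref{thm:deg}(a) coincide. Eigenstates with singular $\Sigma_0$ and the effect of device noise also remain open.

\appendix

\section{Escape from a strict saddle}
\label{app:strict}

We prove Theorem~\ref{thm:strict}. The decomposition into a growing Gaussian mode and a remainder follows the approach to diffusions in Ref.~\cite{bakhtin}.

Set $\bt^*=0$ and $L(0)=0$. Let $J=1-\eta K$ and $\Lambda=1+\eta\lambda$. Choose $\lambda'\in[2\lambda/3,\lambda)$ so that all other eigenvalues of $K$ are at least $-\lambda'$, and put $\Lambda'=1+\eta\lambda'$. Stability gives $\|J\|=\Lambda$ and $\|J(1-\Pi)\|\le\Lambda'$. The third derivatives of $L$ are bounded, so
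\[
\bt_{n+1}=J\bt_n+\eta\bxi_n+\eta\,O(|\bt_n|^2).
\]
Define
\begin{align*}
\bt_n^{\rm lin}&=vJ^n\bm y+\sum_{j<n}J^{n-1-j}\eta\bxi_j,\\
\bz_v&=\Pi\bm y+\frac1v\sum_{j\ge0}\Lambda^{-j-1}\eta\Pi\bxi_j .
\end{align*}
Their difference $\bt_n^{\rm lin}-v\Lambda^n\bz_v$ equals
\[
(1-\Pi)\bt_n^{\rm lin}-\sum_{j\ge n}\Lambda^{n-1-j}\eta\Pi\bxi_j .
\]
After division by $\Lambda'^{\,n}$, both noise sums satisfy the hypothesis of Eq.~\eqref{eq:azuma}. With probability tending to one, the difference is therefore at most $d_n:=\omega\Lambda'^{\,n}$ for all $n\le v^{-4}$.

Let $a_n=v\Lambda^n|\bz_v|$, and suppose that $|\bt_j|\le2(a_j+d_j)$ for all $j<n$. Since $\Lambda^2-\Lambda\ge\eta\lambda$ and $\Lambda'^2-\Lambda\ge\eta\lambda/3$, summing geometric series gives
\[
|\bt_n-\bt_n^{\rm lin}|\le C\eta\sum_{j<n}\Lambda^{n-1-j}(a_j^2+d_j^2)\le C_1(a_n+d_n)^2 .
\]
The induction continues as long as $a_n+d_n\le1/C_1$. In that range,
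\begin{equation}\label{eq:track}
|\bt_n-v\Lambda^n\bz_v|\le d_n+C_1(a_n+d_n)^2 .
\end{equation}

The second moment of $\bz_v$ is bounded. Equation~\eqref{eq:track} thus shows that $\bt_n\to0$ in probability, uniformly on bounded intervals of $t=\eta n$. The conditional covariances in $\bz_v$ add up to
\[
\eta\sum_{j\ge0}\Lambda^{-2j-2}\,\Pi\Sigma(\bt_j)\Pi .
\]
The terms with $\eta j>t$ contribute $O(e^{-2\lambda_\eta t})$, and $\eta\sum_j\Lambda^{-2j-2}=1/[\lambda(2+\eta\lambda)]$. The sum therefore converges in probability to the left-hand side of Eq.~\eqref{eq:cov}. One shot changes $\bz_v$ by $O(v)$, so the central limit theorem applies. The inequality in Eq.~\eqref{eq:cov} follows from Eq.~\eqref{eq:cnc}.

The limiting Gaussian has no atom at zero. Hence $|\bz_v|\ge1/\ln(1/v)$ with probability tending to one. On this event, $a_n\le1$ implies $\Lambda^n\le v^{-1}\ln(1/v)$, and in particular $n\le v^{-4}$. Also $\vartheta=\sup_{0<\eta\le\eta_0}\ln\Lambda'/\ln\Lambda$ is smaller than one, so
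\[
d_n\le v^{1-\vartheta}\ln^2(1/v)\to0 .
\]
Uniformly for $a_n\le a_*:=\min\{1,1/(2C_1)\}$, Eq.~\eqref{eq:track} gives
\[
L(\bt_n)=-\tfrac12\lambda a_n^2+O(a_n^3)+o(1).
\]

Put $a_\Delta=\sqrt{2\Delta/\lambda}$. There is no escape while $a_n\le a_\Delta e^{-C\sqrt\Delta}$. Escape has occurred by the first step with $a_n\ge a_\Delta e^{C\sqrt\Delta}$. At that step $a_n\le\Lambda a_\Delta e^{C\sqrt\Delta}$, which is below $a_*$ if $\Delta_0$ is small. Since $\ln a_n=\lambda_\eta t+\ln(v|\bz_v|)$ and $\ln\Lambda\le\eta\lambda$, Eq.~\eqref{eq:log} follows.

\section{Explosion of the limiting diffusion}
\label{app:explode}

\subsection{Direction of the explosion}
\label{app:direction}

We follow $\phi$ along the path. Quotients of this kind are a standard tool for deterministic gradient flows~\cite{kmp}. Homogeneity gives $|\nabla\phi|\le C/|x|$ and $\|\nabla^2\phi\|\le C/|x|^2$. By It\^o's formula,
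\begin{align}
d\ln|X|&=\big[-k\phi|X|^{k-2}+O(|X|^{-2})\big]d\tau+dN,\label{eq:rad}\\
d\phi&=\big[-|X|^k|\nabla\phi|^2+O(|X|^{-2})\big]d\tau+dN',\label{eq:ang}
\end{align}
where $N$ and $N'$ are local martingales with $d\langle N\rangle\le C|X|^{-2}d\tau$ and $d\langle N'\rangle\le C|\nabla\phi|^2d\tau$.

On $\{T<\infty\}$ we have $|X|\to\infty$ as $\tau\uparrow T$. With their integrands restricted to $|X|\ge1$, both martingales have finite quadratic variation and therefore converge. Since $\phi$ is bounded, Eq.~\eqref{eq:ang} shows that $\int^T|X|^k|\nabla\phi|^2d\tau$ is finite and that $\phi$ has a limit $\phi_\infty$. Equation~\eqref{eq:rad} gives
\begin{equation}\label{eq:div}
\int^T(-\phi)|X|^{k-2}d\tau=+\infty .
\end{equation}
Hence $\phi_\infty\le0$ and $\int^T|X|^{k-2}d\tau=\infty$. Comparing the integrals gives $\liminf|X||\nabla\phi|=0$. Thus $\phi_\infty$ is a critical value of $P$ on the unit sphere.

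At a critical point on the sphere, $\nabla P(x)=kP(x)x$. For nonsingular $P$, zero is therefore not a critical value, and $T_*=T$.

\subsection{Cubic and quartic saddles}

Let $k\le4$, with no condition on $P$. Fix $\tau_0$, and let $\mathcal E=\{T\le\tau_0,\ \phi_\infty=0\}$. We must show that $\Pr[\mathcal E]=0$. For large $S$, define
\[
\mathcal D_S=\{x:|x|\ge S,\ \phi(x)\le-S|x|^{-2}\}.
\]
On $\mathcal E$, the path must visit $\mathcal D_S$. Otherwise $-\phi|X|^{k-2}\le S|X|^{k-4}\le S$ near $T$, which contradicts Eq.~\eqref{eq:div}.

Now start from $x\in\mathcal D_S$, and put $R=|x|$. Stop when $|X|\le R/2$, when $\phi(X)\ge\phi(x)/2$, or at time $\min(T,\tau_0)$. Until then $\phi<0$. By Eq.~\eqref{eq:rad} and Doob's inequality, the first alternative has probability at most $C\tau_0/R^2$. Equation~\eqref{eq:ang} gives
\[
\phi(X)-\phi(x)\le C\tau_0R^{-2}+N'-cR^k\langle N'\rangle .
\]
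The second alternative requires an increase of at least $S/(2R^2)$. For $S\ge4C\tau_0$, this forces
\[
N'-cR^k\langle N'\rangle\ge S/(4R^2).
\]
Since $\exp[2cR^k(N'-cR^k\langle N'\rangle)]$ is a supermartingale, this has probability at most $\exp(-cSR^{k-2}/2)$.

If neither alternative occurs, $\phi$ stays below $\phi(x)/2<0$, and $\mathcal E$ fails. The strong Markov property at the first visit to $\mathcal D_S$ yields
\[
\Pr[\mathcal E]\le C\tau_0S^{-2}+e^{-cS}.
\]
Letting $S\to\infty$ completes the proof of Theorem~\ref{thm:deg}(b).

\subsection{Probability of an explosion}

Suppose that $P$ takes negative values. The doubling argument of Sec.~\ref{sec:descent} applies to $X$ itself, with $\ell=1$, no deterministic errors, and infinitely many stages. From any point with $|x|\ge R$ and $\phi(x)\le-\epsilon$, it gives an explosion with $\phi_\infty\le-\epsilon$ within time $2u_0R^{2-k}$, with probability at least $1-CR^{-k}$.

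A nondegenerate diffusion reaches the nonempty open set $\{|x|>R,\ \phi<-\epsilon\}$ within any given time with positive probability. This probability is bounded below on compact sets of starting points. Taking $R$ large proves that $\Pr[T_*<\tau]>0$.

Finally, let $P$ be nonsingular, so that $|\nabla P|\ge c|x|^{k-1}$. On $\{T=\infty\}$, the preceding uniform bound and L\'evy's zero-one law imply $|X|\to\infty$. Put $I(\tau)=\int_0^\tau|\nabla P(X)|^2d\tau'$, which then diverges.

In It\^o's formula for $P(X)$, the second-order term is $O(\int|X|^{k-2}d\tau')=o(I)$. The martingale term has quadratic variation $O(I)$, so it is also $o(I)$. Hence $P(X_\tau)\le-I(\tau)/2$ for large $\tau$, and
\[
\frac{dI}{d\tau}\ge c|X|^{2k-2}\ge c|P(X)|^{2-2/k}\ge cI^{2-2/k}.
\]
Because $2-2/k>1$, $I$ diverges in finite time, contradicting $T=\infty$. This completes the proof of Theorem~\ref{thm:deg}(c).

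\end{document}
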